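\documentclass[11pt]{article}

\usepackage[top=27mm, bottom=22mm, left=32mm, right=32mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title{Almost exponential upper bounds for Schur-like equations\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime and $m\ge 6$. If $n\ge C_p\, r(\log\log r)^4$, then every $r$-coloring of $\F_p^n\setminus\{0\}$ has a monochromatic solution to $x_1+\dots+x_{m+1}=y_1+\dots+y_m$. This is optimal up to the power of $\log\log r$; earlier bounds for fixed $m$ were of order $r\log r$. When $p=2$ and $m$ is a large multiple of $\log\log r$, the least such $n$ is $(1+o(1))r$.
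\end{abstract}

\section{Introduction}

Schur proved that every $r$-coloring of $\{1,\dots,N\}$ has a monochromatic solution to $x+y=z$ once $N>e\,r!$ \cite{Schur}. The best known colorings without such solutions have only exponential size, and it is a long-standing problem to decide whether the truth is exponential in $r$ or of the form $r^{\Theta(r)}$.

The same question is open for each of the equations
\begin{equation}\label{eq:schurlike}
x_1+\cdots+x_{m+1}=y_1+\cdots+y_m,
\end{equation}
in which repeated values are permitted. The least $N$ that forces a monochromatic solution is the \emph{Schur-like number} $S_m(r)$. After work of Cwalina and Schoen \cite{CS}, Ko\'sciuszko \cite{Kos} and Miyazaki, Mulrenin, Pohoata and Zheng \cite{MMPZ}, we know that
\[
2^r\le S_m(r)\le 3^r(r!)^{1/m}.
\]
The lower bound is from \cite{MMPZ} and the upper bound is due to Hegde, Lott, Petridis and Ponagandla \cite{HLPP}. For every fixed $m$ the upper bound is still $r^{\Theta(r)}$. Like Schur's, it is proved by passing to an edge-colored complete graph, here through the weighting argument of Axenovich et al.\ \cite{ACJMR}. Steiner \cite{Steiner}, building on a construction of OpenAI for triangles, has shown that the corresponding graph problem is superexponential for every fixed $m$. An exponential bound for \eqref{eq:schurlike} would therefore have to use more of the additive structure.

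The usual testing ground for such arguments is the finite field model. For a prime $p$, let $d_m(r;p)$ be the least $n$ such that every $r$-coloring of $\F_p^n\setminus\{0\}$ has a monochromatic solution to \eqref{eq:schurlike}. This is non-increasing in $m$. Coloring a vector by the position and value of its first nonzero coordinate shows that
\[
d_m(r;p)>\lfloor r/(p-1)\rfloor,
\]
while Schur's argument gives $d_m(r;p)=O(r\log r)$; see \cite{BCR} for more on the case $m=1$. For $p=2$, two further results are recorded in \cite{HLPP}. The method of \cite{ACJMR} gives
\[
d_m(r;2)\le r+\frac rm\log_2 r+O(1),
\]
and Sanders has shown, in unpublished work, that $d_m(r;2)=r+1$ once $m$ is a large multiple of $\log r$. To our knowledge, no bound of order $o(r\log r)$ was known for any fixed $m$.

We prove an almost linear bound for a single equation in thirteen variables, and hence for all the longer ones.

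\begin{theorem}\label{thm:main}
For every prime $p$ there is a constant $C_p$ such that, for all $m\ge 6$ and $r\ge 3$,
\[
d_m(r;p)\le C_p\, r(\log\log r)^4 .
\]
\end{theorem}

In terms of the size of the group, this replaces $r^{\Theta(r)}$ by $\exp(O_p(r(\log\log r)^4))=r^{o(r)}$. The same proof gives the exact leading term over $\F_2$ when $m$ is exponentially smaller than in Sanders's result.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that, for all $r\ge3$ and $m\ge C\log\log r$,
\[
r+1\le d_m(r;2)\le r+C\bigl(2^{-m/200}r+\log^2 r\bigr).
\]
In particular $d_m(r;2)=(1+o(1))r$ in this range.
\end{theorem}

These results concern the finite field model only. We obtain no new bound on $S_m(r)$, and the cases $m\le5$ remain open in the model as well.

We end the introduction by describing the proof. A color class whose difference set is not too sparse can be thickened so that it depends on only $(\log r)^{O(1)}$ linear forms. If the thickened set has density at least $(\log r)^{-O(1)}$, then Sanders's Bogolyubov lemma \cite{San12} removes the color at a cost of $O_p((\log\log r)^4)$ dimensions. The pigeonhole principle only supplies density $1/r$, so the task is to show that much denser colors must appear. After giving up $o(r)$ dimensions, we show that the sparse thickened colors leave an uncovered set $U$. This set may have density exponentially small in $r$. Even so, it cannot be covered by $r+1$ sets that all have very sparse difference sets (Proposition~\ref{prop:key}), so a new color can be thickened and the argument continues.

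Several ingredients come from elsewhere. Iterating over subspaces in this way follows \cite{CP,San26}. Passing to a quotient in which a sparse random set spans little is familiar from matroid contention resolution \cite{FSZ}. Lemma~\ref{lem:cover} is a linear-algebraic version of the fragment argument of \cite{ALWZ,PP}. Lemma~\ref{lem:evaluate} belongs to the circle of ideas linking the local lemma to partition functions \cite{SS,Barvinok}, and Lemma~\ref{lem:weights} uses a power series form of Sinkhorn scaling \cite{Sinkhorn}. When the linear forms are all independent, Proposition~\ref{prop:key} is close to reverse hypercontractivity \cite{MORSS}. Related questions about covers by cosets are treated by other methods in \cite{NPT}.

\section[Proof of Theorem 1]{Proof of Theorem~\ref{thm:main}}

Since $d_m(r;p)$ is non-decreasing in $r$, we may assume in both theorems that $r$ is sufficiently large. Throughout, $b\ge\log r$ is an integer and
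\[
\ell=\lceil 2\log r\rceil\le 3b .
\]
We write $K$ for a finite-dimensional vector space over $\F_p$ and $K^*$ for its dual. Averages and norms of functions on $K$ are taken with respect to the uniform probability measure. A function of one or more variables in $K$ is \emph{determined by} a subspace $Z\le K^*$ if it depends only on the values that the forms in $Z$ take at those variables. If a sum of subspaces is direct, then functions determined by the different summands are independent.

\subsection{Connected sets of colors}

A \emph{system} on $K$ is a family $(Y_c)_{c\in S}$ of nonzero subspaces of $K^*$, each of dimension at most $b$, with $|S|\le r$. We call the elements of $S$ colors. For $T\subseteq S$ put
\[
Y(T)=\sum_{c\in T}Y_c,\qquad N(T)=\{c\in S: Y_c\cap Y(T)\ne 0\},\qquad \oY(T)=Y(N(T)).
\]
All three are increasing in $T$, and $T\subseteq N(T)$. Two sets $T_1,T_2\subseteq S$ are \emph{separated} if
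\[
N(T_1\cup T_2)=N(T_1)\cup N(T_2)\qquad\text{and}\qquad \oY(T_1)\cap\oY(T_2)=0 .
\]
Separated sets are disjoint. A nonempty set is \emph{connected} if it is not the union of two nonempty separated sets.

\begin{lemma}\label{lem:clusters}
If $T_1,T_2$ are separated, then so are any $T_1'\subseteq T_1$ and $T_2'\subseteq T_2$. Every $T\subseteq S$ is partitioned by its maximal connected subsets, and this partition can be reached by repeatedly splitting a set into two separated parts.
\end{lemma}

\begin{proof}
Let $c\in N(T_1'\cup T_2')$, and write a nonzero $\xi\in Y_c$ as $\xi_1+\xi_2$ with $\xi_i\in Y(T_i')$. Without loss of generality $c\in N(T_1)$. Then $\xi_2=\xi-\xi_1\in\oY(T_1)\cap\oY(T_2)=0$, so $c\in N(T_1')$. This proves the first assertion. It follows that a connected subset of $T_1\cup T_2$ lies in $T_1$ or in $T_2$, which gives the second.
\end{proof}

We call the maximal connected subsets of $T$ its \emph{clusters}.

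Let $R$ be the random subset of $S$ containing each color independently with probability $b^{-6}$. The system is \emph{stable} if
\begin{equation}\label{eq:stable}
\E\dim\bigl(Z\cap\oY(R)\bigr)\le\tfrac18\dim Z\qquad\text{for every subspace }Z\le K^*.
\end{equation}
The next two lemmas show that a stable system has few connected sets of each size.

\begin{lemma}\label{lem:cover}
Suppose that the system is stable and put $q=b^{-9}$. For every $Z\le K^*$ there is a family $\cG(Z)$ of nonempty subsets of $S$ such that
\[
\sum_{F\in\cG(Z)}q^{|F|}\le\dim Z
\]
and every $J\subseteq S$ with $Z\cap\oY(J)\neq0$ contains a member of $\cG(Z)$.
\end{lemma}

\begin{proof}
We use induction on $d=\dim Z$, taking the empty family when $d=0$. For $d\ge1$ we will find a subspace $Z'\le Z$ of dimension at most $d/2$ and a family $\cG$ of nonempty sets with $\sum_{F\in\cG}q^{|F|}\le d/2$, such that $Z\cap\oY(J)\subseteq Z'$ whenever $J$ contains no member of $\cG$. Then $\cG(Z)=\cG\cup\cG(Z')$ has the required properties.

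Put $u=\lfloor\log_2r\rfloor+1\le2b$ and $t_i=r/2^i$. Let $R_1,\dots,R_u$ be independent random subsets of $S$, each containing every color independently with probability $\pi=b^{-6}/u$. For $X\subseteq S$ define subspaces of $Z$ by
\[
H_0(X)=Z\cap\oY(X),\qquad H_i(X)=\sum_{F\subseteq X,\ |F|\le t_i}H_{i-1}(R_i\cup F)\quad(1\le i\le u).
\]
Each $H_i$ is increasing, and $H_i(X)$ is the sum of the spaces $H_i(J)$ over $J\subseteq X$ with $|J|\le t_i$. As $t_u<1$, the map $H_u$ has a constant value $Z'$. This value is contained in $H_0(R_1\cup\dots\cup R_u)$, so $\E\dim Z'\le d/8$ by \eqref{eq:stable}.

Call $F\subseteq S\setminus R_i$ \emph{essential} at stage $i$ if $H_{i-1}(R_i\cup F)$ is not the sum of the spaces $H_{i-1}(R_i\cup F')$ over the proper subsets $F'$ of $F$. Let $\cG_i$ consist of the essential sets of size greater than $t_i$, and let $\cG=\cG_1\cup\dots\cup\cG_u$. For any $J$, the space $H_{i-1}(R_i\cup J)$ is the sum of $H_{i-1}(R_i\cup F)$ over the essential $F\subseteq J$. So if $J$ contains no member of $\cG$, then
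\[
H_0(J)\subseteq H_1(J)\subseteq\dots\subseteq H_u(J)=Z'.
\]

It remains to bound the weight of $\cG$. Condition on $R_1,\dots,R_{i-1}$. For each $X\subseteq S$, fix a list of at most $d$ sets $J\subseteq X$, each of size at most $t_{i-1}$, whose spaces $H_{i-1}(J)$ sum to $H_{i-1}(X)$. If $F$ is essential and $X=R_i\cup F$, then $F$ lies inside a set on this list. Indeed, otherwise every listed $J$ would lie in $R_i\cup F'$ for some proper subset $F'$ of $F$. Thus $X$ leaves at most $d\,2^{t_{i-1}}=d\,4^{t_i}$ possibilities for $F$. Since $\Prob(R_i=X\setminus F)\le\pi^{-|F|}\,\Prob(R_i=X)$ for $F\subseteq X$, we get
\[
\E\sum_{F\in\cG_i}q^{|F|}\le d\,4^{t_i}\max_{j\in\mathbb{Z},\ j>t_i}(q/\pi)^j\le\frac{4dq}{\pi}.
\]
The sum over $i$ is at most $4du^2b^{-3}\le d/8$. By Markov's inequality, there is an outcome for which $\dim Z'$ and the weight of $\cG$ are both at most $d/2$.
\end{proof}

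\begin{lemma}\label{lem:count}
If the system is stable, then for every $c_0\in S$,
\[
\sum_{M\ni c_0,\ M\text{ connected}}b^{-21|M|}\le1 .
\]
\end{lemma}

\begin{proof}
Fix a connected set $M$ and put
\[
Z=Y(M),\qquad P=\{c:\{c\}\in\cG(Z)\},\qquad Z^+=Y(P).
\]
Then $N(M)\subseteq P$, so $Z\subseteq\oY(M)\subseteq Z^+$. Also $|P|\le b|M|/q$, so $\dim Z^+\le b^2|M|/q$. Let $\mathcal H$ consist of the members of $\cG(Z^+)$ together with the sets $F\setminus\{c\}$, where $c\in F\in\cG(Z)$ and $|F|\ge2$.

We claim that a set $J$ containing no member of $\mathcal H$ is separated from $M$. First, $\oY(J)\cap Z^+=0$. This gives $\oY(J)\cap\oY(M)=0$ and $J\cap P=\varnothing$. Next let $c\in N(M\cup J)$, and write a nonzero $\xi\in Y_c$ as $\xi_M+\xi_J$ with $\xi_M\in Z$ and $\xi_J\in Y(J)$. If $\xi_M=0$, then $c\in N(J)$. Otherwise $Z\cap\oY(J\cup\{c\})\ne0$, so $J\cup\{c\}$ contains some $F\in\cG(Z)$. By the choice of $\mathcal H$ this $F$ is a singleton, and as $J\cap P=\varnothing$ it must be $\{c\}$. Hence $c\in P$ and $\xi_J=\xi-\xi_M\in Z^+\cap\oY(J)=0$. So $c\in N(M)$, which proves the claim.

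Put $\lambda=q^2/(6b^2)=b^{-20}/6$. Then
\[
\sum_{F\in\mathcal H}\lambda^{|F|}\le\frac\lambda q\cdot\frac{b^2|M|}{q}+\frac{2\lambda}{q^2}\cdot b|M|\le\frac{|M|}2 .
\]
Let $R'$ contain each color independently with probability $\lambda$. By the Harris inequality (decreasing events in a product space are positively correlated), $R'\setminus M$ contains no member of $\mathcal H$ with probability at least $\prod_{F\in\mathcal H}(1-\lambda^{|F|})\ge e^{-|M|}$. This event is independent of the event $M\subseteq R'$, and when both occur $M$ is a cluster of $R'$. Thus $M$ is a cluster of $R'$ with probability at least $(\lambda/e)^{|M|}\ge b^{-21|M|}$. At most one cluster contains $c_0$, so the lemma follows.
\end{proof}

\subsection{The uncovered set}

In this subsection we fix a stable system and sets $E_c\subseteq K$ for $c\in S$. We assume that $1_{E_c}$ is determined by $Y_c$ and that $E_c$ has density at most $b^{-100}$. Put
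\[
U=K\setminus\bigcup_{c\in S}E_c .
\]

We work with formal power series $\Phi=\sum_\mu[\Phi]_\mu z^\mu$ in variables $z=(z_c)_{c\in S}$. The coefficients are complex-valued functions of finitely many variables in $K$. We write $|\mu|$ for the degree of $z^\mu$, $\supp\mu$ for the set of colors that occur in it, and $\one$ for the point with every $z_c=1$. Let $\Phi|_T$ be the series obtained by setting $z_c=0$ for all $c\notin T$.

A series is \emph{local} if each $[\Phi]_\mu$ is determined by $\oY(\supp\mu)$. It is \emph{admissible} if it is local, has constant term $1$, and satisfies
\[
\Phi|_{T_1\cup T_2}=\Phi|_{T_1}\,\Phi|_{T_2}\qquad\text{whenever $T_1,T_2$ are separated.}
\]
A \emph{potential} is a local series in which only monomials with connected support occur. By Lemma~\ref{lem:clusters}, a series with constant term $1$ is admissible exactly when its logarithm is a potential.

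Admissibility is preserved by taking products and by replacing a variable in $K$ with a sum or difference of variables or constants. It is also preserved by averaging over a variable in $K$. Indeed, when $T_1,T_2$ are separated we have $\oY(T_1)\cap\oY(T_2)=0$, so the average of $\Phi|_{T_1}\Phi|_{T_2}$ is the product of the averages.

\begin{lemma}\label{lem:L}
There is an admissible polynomial $L=\sum_{I\subseteq S}L_I\prod_{c\in I}z_c$, whose coefficients are real functions on $K$, that takes the value $1_U$ at $z=\one$ and satisfies $\|L_I\|_2\le b^{-50|I|}$ for all $I$.
\end{lemma}

\begin{proof}
Order $S$. For $I\subseteq S$ let $B(I)$ be the set of $c\in S$ such that $c\in N(\{c'\in I:c'<c\})$, and put
\[
L_I=(-1)^{|I|}\prod_{c\in I}1_{E_c}\prod_{c\in B(I)}(1-1_{E_c}).
\]
This vanishes unless $I\cap B(I)=\varnothing$. In that case the sum of the spaces $Y_c$ with $c\in I$ is direct, which gives the bound on $\|L_I\|_2$.

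Now expand $1_U=\prod_c(1-1_{E_c})$ one factor at a time, in increasing order. In each term, let $I$ be the set of colors for which the summand $-1_{E_c}$ has been chosen so far, and leave the next factor unexpanded if its color lies in $N(I)$. The result is $\sum_IL_I$.

Finally, $L$ is local because $B(I)\subseteq N(I)$. If $I_1,I_2$ are separated, then $B(I_1\cup I_2)=B(I_1)\cup B(I_2)$ by Lemma~\ref{lem:clusters}, so $L_{I_1\cup I_2}=L_{I_1}L_{I_2}$.
\end{proof}

\begin{lemma}\label{lem:evaluate}
Let $\Psi$ be an admissible series with scalar coefficients and no terms of degree $1,\dots,\ell$. Suppose that
\begin{equation}\label{eq:majorant}
\sum_{\supp\mu\subseteq T}b^{22|\mu|}\,\bigl|[\Psi]_\mu\bigr|\le e^{|T|}\qquad\text{for all }T\subseteq S.
\end{equation}
Then $|\Psi(\one)-1|\le1/2$.
\end{lemma}

\begin{proof}
Let $w(T)$ be the sum of $[\Psi]_\mu$ over all $\mu$ with support exactly $T$. By admissibility, $w(T)$ is the product of $w(M)$ over the clusters $M$ of $T$. For connected $M$ the hypotheses give
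\[
|w(M)|\le e^{|M|}b^{-22\max(|M|,\ell)}\le b^{-21|M|}e^{-\ell}.
\]
By Lemma~\ref{lem:count}, the sum of $|w(M)|$ over all connected $M$ is at most $re^{-\ell}\le1/r$. Therefore
\[
|\Psi(\one)-1|\le\prod_{M\text{ connected}}(1+|w(M)|)-1\le e^{1/r}-1\le\tfrac12 .\qedhere
\]
\end{proof}

The next step is to put a weight $W$ on $U$ and a family of weights on pairs of points of $U$. At $\theta=0$ the two points are independent. At $\theta=1$ their difference is nearly uniform on $K$.

\begin{lemma}\label{lem:weights}
There are real functions $g,h$ on $K$, and functions $a_\theta$ on $K$ that depend polynomially on $\theta\in\mathbb C$, with the following properties. Write
\[
W=1_Ue^{g},\qquad k_\theta(x,y)=\exp\bigl(a_\theta(x)+a_\theta(y)+\theta h(x-y)\bigr).
\]
\begin{enumerate}
\item[(a)] We have $a_0=0$ and $a_1=-g$, and the exponent in $k_\theta$ has modulus at most $r$ for $|\theta|\le3$.
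\item[(b)] We have $1/2\le\E W\le2$.
\item[(c)] For every $v\in K$, $\ e^{h(v)}\,\E_y1_U(y)1_U(y+v)\le2$.
\item[(d)] For $|\theta|\le3$, the operator $\mathcal T_\theta$ on $L^2(K)$ with kernel $W(x)^{1/2}k_\theta(x,y)W(y)^{1/2}$ has norm at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a formal solution.} With $L$ as in Lemma~\ref{lem:L}, define potentials $\eta,\gamma$ and an admissible series $\nu$ by
\begin{equation}\label{eq:etagamma}
e^{-\eta(v)}=\E_yL(y)L(y+v),\qquad e^{\gamma(x)}=\E_yL(y)e^{\eta(x-y)},\qquad\nu=Le^\gamma .
\end{equation}
Then $\eta(-v)=\eta(v)$ and $\E\nu=1$. We look for a series $\alpha=\alpha_\theta$ with zero constant term such that the symmetric kernel
\[
\kappa_\theta(x,y)=\exp\bigl(\alpha(x)+\alpha(y)+\theta\eta(x-y)\bigr)
\]
satisfies
\begin{equation}\label{eq:scaling}
\E_y\,\nu(y)\kappa_\theta(x,y)=1\qquad\text{for all }x .
\end{equation}
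Put
\[
\Gamma(\alpha)(x)=\E\alpha-\log\E_y\,\nu(y)e^{\alpha(y)+\theta\eta(x-y)} .
\]
Then \eqref{eq:scaling} says that $\alpha+\E\alpha=\Gamma(\alpha)$, or equivalently
\begin{equation}\label{eq:fixed}
\alpha=\Gamma(\alpha)-\tfrac12\E\,\Gamma(\alpha).
\end{equation}
The coefficient of $z^\mu$ in $\Gamma(\alpha)$ involves only the coefficients of $\alpha$ at proper divisors of $z^\mu$, because the two terms containing $[\alpha]_\mu$ cancel. So \eqref{eq:fixed} has a unique solution. By induction on the degree it is local, and its coefficients are real polynomials in $\theta$.

If $T_1,T_2$ are separated, then $\alpha|_{T_1}+\alpha|_{T_2}$ solves \eqref{eq:scaling} restricted to $T_1\cup T_2$, since the average over $y$ factors. By uniqueness it equals $\alpha|_{T_1\cup T_2}$. Hence $\alpha_\theta$ is a potential. Uniqueness and \eqref{eq:etagamma} also give $\alpha_0=0$ and $\alpha_1=-\gamma$.

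\textbf{Step 2: the coefficients of low degree.} Let $|\theta|\le3$ and $|T|\le\ell$. Give the variables complex values, with $|z_c|\le b^{45}$ for $c\in T$ and $z_c=0$ otherwise. By Lemma~\ref{lem:L},
\[
\|L-1\|_2\le(1+b^{-5})^\ell-1=O(b^{-4}).
\]
So \eqref{eq:etagamma}, with the principal logarithm, defines functions that are holomorphic in $z$, and $\|\eta\|_\infty$, $\|\gamma\|_\infty$ and $\|\nu-1\|_1$ are all $O(b^{-4})$.

In particular $\|\Gamma(0)\|_\infty=O(b^{-4})$. On the ball $\|\alpha\|_\infty\le1/b$, the derivative of $\Gamma$ in the direction $f$ is the function
\[
x\longmapsto\E f-\frac{\E_y\,\nu(y)e^{\alpha(y)+\theta\eta(x-y)}f(y)}{\E_y\,\nu(y)e^{\alpha(y)+\theta\eta(x-y)}},
\]
which is $O(\|f\|_\infty/b)$. The right side of \eqref{eq:fixed} is therefore a contraction of this ball. Its fixed point is a uniform limit of holomorphic functions of $z$, and it vanishes at $z=0$. Its Taylor series is thus $\alpha_\theta|_T$.

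Let $\phi$ be any of $\eta,\gamma,\alpha_\theta$. Cauchy's estimate with $T=\supp\mu$ gives $\|[\phi]_\mu\|_\infty\le b^{-45|\mu|}$ for $|\mu|\le\ell$. Write $\tilde\phi$ for the part of $\phi$ of degree at most $\ell$, which is again a potential. By Lemma~\ref{lem:count}, for every $c\in S$,
\begin{equation}\label{eq:small}
\sum_{\supp\mu\ni c}b^{22|\mu|}\,\|[\tilde\phi]_\mu\|_\infty\le\sum_{M\ni c,\ M\text{ connected}}(2b^{-23})^{|M|}\le2b^{-2}.
\end{equation}

\textbf{Step 3: evaluation.} Let $g,h,a_\theta$ be the values of $\tilde\gamma,\tilde\eta,\tilde\alpha_\theta$ at $z=\one$. For $|\theta|\le3$ each is bounded by $2r/b^2$, by \eqref{eq:small}. This proves (a).

Consider the three scalar series
\[
\E_x\,\nu(x),\qquad e^{\eta(v)}\,\E_yL(y)L(y+v),\qquad \E_{x_1,\dots,x_{2\ell}}\prod_{i=1}^{2\ell}\nu(x_i)\kappa_{\theta_i}(x_i,x_{i+1}).
\]
Here $v\in K$ is fixed, $x_{2\ell+1}=x_1$, and $\theta_i$ alternates between $\theta$ and $\bar\theta$, where $|\theta|\le3$. The first two series equal $1$.

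In the third, write each $\kappa$ as $1+(\kappa-1)$ and expand. The terms correspond to sets of edges of a cycle of length $2\ell$. A nonempty proper set of edges has a vertex lying in exactly one of them, and averaging over that vertex gives $0$ by \eqref{eq:scaling} and $\E\nu=1$. The empty set contributes $1$, and the full set contributes only terms of degree at least $2\ell$. So none of the three series has a term of degree $1,\dots,\ell$.

Replace $\eta,\gamma,\alpha_\theta$ by their truncations in all three series. The resulting series are admissible and entire, and they still have no terms of degree $1,\dots,\ell$. We check \eqref{eq:majorant}. Each series is the average of a product of at most $10\ell$ factors. Each factor is a copy of $L$ or the exponential of $\tilde\gamma$, $\tilde\alpha_{\theta_i}$, or a multiple of $\tilde\eta$ by a scalar of modulus at most $3$. By \eqref{eq:small}, an exponential factor multiplies the bound for the left side of \eqref{eq:majorant} by at most $\exp(6|T|/b^2)$. The copies of $L$ are evaluated at independent points, except in the second series, where there are two copies and we apply the Cauchy--Schwarz inequality. So each copy multiplies the bound by at most
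\[
\sum_{I\subseteq T}b^{22|I|}\|L_I\|_2\le(1+b^{-28})^{|T|}\le\exp(6|T|/b^2).
\]
The total is at most $\exp(60\ell|T|/b^2)\le e^{|T|}$, as required.

By Lemma~\ref{lem:evaluate}, all three truncated series are within $1/2$ of $1$ at $z=\one$. The first gives (b) and the second gives (c). Since $k_\theta$ is symmetric and $\overline{k_\theta}=k_{\bar\theta}$, the value of the third is the trace of $(\mathcal T_\theta\mathcal T_\theta^*)^\ell$. This gives (d).
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{prop:key}
There is an absolute constant $C_1$ such that, whenever $U$ is covered by at most $r+1$ subsets of $K$, one of these subsets $A$ satisfies
\[
|A-A|\ge\exp(-C_1\log^2r)\,|K| .
\]
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:weights}. By (b), one of the sets $A$ has
\[
\omega:=\E\,1_AW\ge\frac1{2(r+1)} .
\]
Let $\delta$ be the density of $A-A$, and consider the entire function
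\[
f(\theta)=\E_{x,y}\,1_A(x)1_A(y)W(x)W(y)k_\theta(x,y).
\]
By (a), $f(0)=\omega^2$. By (b) and (d), $|f(\theta)|\le2\omega\le4$ on the disc $|\theta-1|\le2$. By (a) and (c),
\[
f(1)=\E_{x,y}\,1_{A\cap U}(x)1_{A\cap U}(y)e^{h(x-y)}\le2\delta .
\]
On the disc $|\theta-1|\le2$ the exponent in $k_\theta(x,y)$ is bounded by $r$. By the Schwarz lemma, it differs from its value at $\theta=1$ by at most $1$ when $|\theta-1|\le1/r$. For such $\theta$ we therefore have $|k_\theta|\le e\,k_1$ pointwise, and so $|f(\theta)|\le2e\delta$.

Apply Hadamard's three circles theorem with center $1$ and radii $1/r$, $1$ and $2$. The middle circle passes through $0$, so
\[
\omega^2\le(2e\delta)^{t}\,4^{1-t},\qquad\text{where }t=\frac{\log2}{\log2r}.
\]
Hence $\delta\ge(2e)^{-1}(\omega^2/4)^{1/t}\ge\exp(-C_1\log^2r)$.
\end{proof}

\subsection{The iteration}

We use the following form of Bogolyubov's lemma.

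\begin{theorem}[Sanders \cite{San12}]\label{thm:sanders}
If $A\subseteq\F_p^n$ has density $\delta>0$, then $2A-2A$ contains a subspace of codimension $O_p(\log^4(2/\delta))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_1,\dots,A_r$ be the color classes of a coloring of $\F_p^n\setminus\{0\}$ with no monochromatic solution to \eqref{eq:schurlike}. As $m\ge6$,
\begin{equation}\label{eq:free}
A_c\cap(6A_c-6A_c)=\varnothing\qquad\text{for every }c .
\end{equation}
Choose $b_0=O_p(\log^8r)$ with $b_0\ge\log r$ such that Theorem~\ref{thm:sanders} gives codimension at most $b_0$ whenever $\delta\ge\exp(-C_1\log^2r)$. Let $b\ge b_0$ be an integer.

We maintain a shrinking subspace $K$, initially $\F_p^n$, and a growing set of \emph{registered} colors, initially empty. When a color $c$ is registered, it receives a subspace $V_c\subseteq4A_c-4A_c$ of codimension at most $b$ in the current $K$, and $V_c$ is not changed afterwards. For a registered color put
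\[
Y_c=\{\xi\in K^*:\xi\text{ vanishes on }K\cap V_c\},\qquad E_c=(A_c\cap K)+(V_c\cap K).
\]
Then $\dim Y_c\le b$, and $1_{E_c}$ is determined by $Y_c$. Let $S$ be the set of registered colors with $Y_c\ne0$, so that $(Y_c)_{c\in S}$ is a system on $K$. A registered color outside $S$ has $K\subseteq V_c$, and so does not occur in $K$, by \eqref{eq:free}.

At each step we perform the first of the following operations that is available. As before, $R$ denotes a random subset of $S$ with inclusion probability $b^{-6}$.
\begin{enumerate}
\item[(i)] If some $c\in S$ has $|E_c|>b^{-100}|K|$, replace $K$ by a subspace of $2E_c-2E_c$ given by Theorem~\ref{thm:sanders}.
\item[(ii)] If some $c\in S$ has $\Prob(c\in N(R))>b^{-3}$, replace $K$ by the annihilator of $Y_c$.
\item[(iii)] If some $Z\le K^*$ violates \eqref{eq:stable}, replace $K$ by the annihilator of $Z$.
\item[(iv)] If some unregistered $c$ has $|(A_c\cap K)-(A_c\cap K)|\ge\exp(-C_1\log^2r)|K|$, register it, taking $V_c$ from Theorem~\ref{thm:sanders} applied to this difference set.
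\end{enumerate}
In (i) we have $2E_c-2E_c\subseteq6A_c-6A_c$, so the new $K$ is disjoint from $A_c$. Thus (i) is used at most once for each color. Every operation lowers $\dim K$ or registers a color, so the process stops.

When it stops, the system is stable and every $E_c$ with $c\in S$ has density at most $b^{-100}$. The uncovered set $U$ is covered by $\{0\}$ and the sets $A_c\cap K$ with $c$ unregistered. Since (iv) is unavailable, the set supplied by Proposition~\ref{prop:key} must be $\{0\}$. Hence the final subspace has $\dim K\le2C_1\log^2r$.

It remains to count the dimensions lost in (ii) and (iii). Each time $K$ shrinks, it is replaced by the annihilator of some $Z\le K^*$. The new dual is $K^*/Z$, and each $Y_c$ is replaced by its image there. Fix any set $Q$ of colors and follow $\dim Y(Q\cap S)$ through the process. It starts at $0$ and rises by at most $b$ when a member of $Q$ is registered. When $K$ shrinks, it falls by $\dim(Z\cap Y(Q\cap S))$. Summing over the steps at which $K$ shrinks, we get
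\begin{equation}\label{eq:budget}
\sum_{\text{steps}}\dim\bigl(Z\cap Y(Q\cap S)\bigr)\le b|Q| .
\end{equation}

Let $R^*$ contain each of the $r$ colors independently with probability $b^{-6}$, and realize $R$ at every step as $R^*\cap S$. The process does not depend on the outcome of $R^*$. Take $Q=R^*$ in \eqref{eq:budget} and average. Each use of (ii) contributes more than $b^{-3}$ to the left side, while the right side has mean $b^{-5}r$. So (ii) is used at most $r/b^2$ times, and it costs at most $r/b$ dimensions in all.

For (iii), let $Q$ be the union of the sets $N(R)$ over the steps at which (iii) is used. At such a step $\oY(R)\subseteq Y(Q\cap S)$, so the step contributes more than $\frac18\dim Z$ to the mean of the left side of \eqref{eq:budget}. The total cost of (iii) is therefore at most $8b\,\E|Q|$.

To bound $\E|Q|$, fix a color $c$. Divide the time for which $c\in S$ into at most $b$ phases, in each of which $\dim Y_c$ is constant. Within a phase the quotient maps are injective on $Y_c$, and registration can only enlarge $Y(R)$. So once $c\in N(R)$ holds, it continues to hold until the phase ends. At the last use of (iii) in the phase, (ii) was unavailable, so this event had probability at most $b^{-3}$. Hence $\Prob(c\in Q)\le b^{-2}$, and (iii) costs at most $8r/b$ dimensions in all.

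If each use of (i) costs at most $\Delta$ dimensions, we have shown that
\begin{equation}\label{eq:final}
n\le\Delta r+\frac{9r}{b}+2C_1\log^2r .
\end{equation}
Theorem~\ref{thm:sanders} gives $\Delta=O_p(\log^4b)$. Taking $b=\lceil b_0\rceil$ completes the proof.
\end{proof}

\section[Proof of Theorem 2]{Proof of Theorem~\ref{thm:sharp}}

Now let $p=2$. An \emph{odd relation} in a set is a sum of an odd number of its elements that equals zero. Equation \eqref{eq:schurlike} has a solution in a set exactly when the set has an odd relation of length at most $2m+1$. We need the following standard packing argument.

\begin{lemma}\label{lem:odd}
Suppose that $E\subseteq K$ has density $\beta$ and that its shortest odd relation has length $u$. Then $2^{u-1}/u^2\le1/\beta$.
\end{lemma}

\begin{proof}
Let $e_1+\dots+e_u=0$ be such a relation. Greedily choose at least $2^{u-1}/u^2$ subsets of $\{1,\dots,u\}$ of even size, any two of which have symmetric difference of size at least $4$. For the chosen sets $I$, the translates $E+\sum_{i\in I}e_i$ are pairwise disjoint. Otherwise an even number, at least four, of the $e_i$ would have the same sum as two elements of $E$, and substituting these would give a shorter odd relation.
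\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound was explained in the introduction. For the upper bound, run the preceding iteration with $b=\lfloor2^{m/200}\rfloor$. If $C$ is large enough, then $b\ge b_0$.

Suppose that operation (i) is available for the color $c$, so that $E_c$ has density greater than $b^{-100}\ge2^{-m/2}$. If $E_c$ had an odd relation, then by Lemma~\ref{lem:odd} it would have one of length at most $m$. Since $E_c\subseteq A_c+V_c$ and $V_c$ is a subspace contained in $8A_c$, the set $A_c$ would have an odd relation of length at most $m+8\le2m+1$. This is impossible.

So $E_c$ has no odd relation, and there is a linear form on $K$ that equals $1$ on all of $E_c$. In operation (i) we may pass instead to the kernel of this form, which is disjoint from $A_c$. Thus \eqref{eq:final} holds with $\Delta=1$, which gives the theorem.
\end{proof}

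\begin{remark}
The exponent $4$ in Theorem~\ref{thm:main} comes only from the use of Theorem~\ref{thm:sanders} in operation (i). For $A\subseteq\F_2^n$ of density $\delta$, recent preprints find a subspace of codimension $O(\log^3(2/\delta))$ in $4A$ \cite{Fei,HKL} and one of codimension $O(\log^2(2/\delta))$ in $8A$ \cite{HKL}. With these, \eqref{eq:final} gives
\[
d_6(r;2)=O\bigl(r(\log\log r)^3\bigr)\qquad\text{and}\qquad d_8(r;2)=O\bigl(r(\log\log r)^2\bigr).
\]
We do not know how to carry the argument over to the integers. It relies on exact independence of linear forms, and replacing subspaces by Bohr sets would shrink the radius at each of the many steps of the iteration.
\end{remark}

\end{document}
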